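\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\title[Locally free groups]{Automatic continuity of locally free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HEG}{\operatorname{HEG}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\begin{abstract}
We prove that a locally free group is n-slender and cm-slender whenever it omits $\Q$ and omits at least one countable subgroup of the Hawaiian earring group. This extends Corson's theorem on $\aleph_1$-free groups, and for n-slenderness it is the weakest possible hypothesis on the countable subgroups of a locally free group. The result is a case of a theorem about locally residually free groups. We also show that a residually free group is n-slender if and only if it contains neither $\prod_{\omega}\Z$ nor the Hawaiian earring group.
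\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{locally free} if its finitely generated subgroups are free, and \emph{$\aleph_1$-free} if its countable subgroups are free \cite{H1}. Corson showed that $\aleph_1$-free groups have strong automatic continuity properties which can fail for locally free groups \cite{C1}. We determine how far the assumption on countable subgroups can be relaxed.

A group $H$ is \emph{cm-slender} (respectively \emph{lcH-slender}) if the kernel of each abstract homomorphism into $H$ from a completely metrizable (respectively locally compact Hausdorff) group is open \cite{CC}. It is \emph{n-slender} if each homomorphism into $H$ from the Hawaiian earring group $\HEG$ factors through one of the canonical retractions onto a free group of finite rank \cite{Ed} (see Section \ref{localcase}). Free groups have these properties by work of Higman \cite{H2} and Dudley \cite{D}. So do $\aleph_1$-free groups \cite[Theorem A]{C1}, which strengthens a theorem of Khelif \cite{Kh}.

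Corson and Varghese have since shown that a group is lcH-slender if and only if it contains no torsion, no $\Q$, and no group $J_p$ of $p$-adic integers \cite{CV}. They remark that the other two properties are classified only for abelian groups. Among groups of cardinality less than $2^{\aleph_0}$, it is known that residually free groups are n- and cm-slender \cite{C2}, \cite{CKa}, and more generally that torsion-free residually finite groups are \cite{CCK}. Our results have no restriction on cardinality.

\begin{bigtheorem}\label{main}
Let $H$ be a locally free group which does not contain $\Q$. If some countable subgroup of $\HEG$ does not embed in $H$, then $H$ is n-slender, cm-slender and lcH-slender.
\end{bigtheorem}

As $\HEG$ has countable subgroups which are not free, this includes the theorem on $\aleph_1$-free groups. The lcH-slender conclusion is already covered by \cite{CV}. The point of Theorem \ref{main} is that \emph{any one} countable subgroup of $\HEG$ may serve as the omitted group. Here are two instances, each of which still includes all $\aleph_1$-free groups.

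\begin{corollary}\label{instances}
A locally free group $H$ is n-, cm- and lcH-slender if either
\begin{enumerate}
\item no countable subgroup of $H$ has a copy of $\Q$ in its abelianization; or
\item $H$ does not contain $\Q$, and its countable subgroups fall into fewer than $2^{\aleph_0}$ isomorphism classes.
\end{enumerate}
\end{corollary}

For n-slenderness Theorem \ref{main} cannot be improved by any condition on countable subgroups:

\begin{bigtheorem}\label{sharp}
Let $\mathcal{K}$ be a class of countable locally free groups, closed under isomorphisms and subgroups. The following are equivalent:
\begin{enumerate}
\item every group whose countable subgroups all belong to $\mathcal{K}$ is n-slender;
\item $\Q\notin\mathcal{K}$, and some countable subgroup of $\HEG$ is not in $\mathcal{K}$.
\end{enumerate}
\end{bigtheorem}

We do not claim the same sharpness for cm-slenderness, since $\HEG$ is itself cm-slender \cite{CKa}.

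Call a group \emph{locally residually free} if its finitely generated subgroups are residually free. Examples are the locally free, the residually free and the torsion-free abelian groups. Recall that a space is \emph{\v{C}ech-complete} if it is a $G_{\delta}$ subset of a compact Hausdorff space. Completely metrizable spaces and locally compact Hausdorff spaces are \v{C}ech-complete. We deduce Theorem \ref{main} from the following, in which $\HEG^m$ is the subgroup of words avoiding the first $m+1$ letters.

\begin{bigtheorem}\label{general}
Let $H$ be locally residually free, and suppose that some countable subgroup of $\HEG$ does not embed in $H$.
\begin{enumerate}
\item For each homomorphism $\phi:\HEG\rightarrow H$ there is an $m$ with $\phi(\HEG^m)$ abelian.
\item For each homomorphism $\phi:G\rightarrow H$ with $G$ a \v{C}ech-complete group there is an open subgroup of $G$ with abelian image.
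\end{enumerate}
Thus $H$ is n-slender (cm-slender, lcH-slender) if and only if its abelian subgroups are.
\end{bigtheorem}

Countable subgroups alone cannot characterize n-slenderness. The free product of all countable subgroups of $\HEG$ is n-slender, because its factors are \cite{C2} and free products preserve the property \cite{Ed}. For residually free groups we obtain a characterization by two uncountable subgroups, parallel to Nunke's theorem for abelian groups \cite{N}:

\begin{bigtheorem}\label{nunke}
A residually free group is n-slender if and only if it contains no copy of $\prod_{\omega}\Z$ and no copy of $\HEG$.
\end{bigtheorem}

One would like to know that every locally free group which is not n-slender contains $\Q$ or all of $\HEG$. We have neither proved nor disproved this. Theorem \ref{main} gives it for each countable part of $\HEG$, and Theorem \ref{nunke} gives it when the group is also residually free.

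The use of infinitely nested words goes back to \cite{H2} and \cite{D}, and is the method of \cite{C1}. The difficulty here is that we have no control over the image of an infinite word. We therefore construct words whose values dominate their arguments, whatever those arguments are. These are in the spirit of the C-test words of Ivanov \cite{I} and Lee \cite{L}, although we do not use their results. Lemma \ref{pingpong} is a quantitative form of Baumslag's big powers lemma \cite{B}.

Section \ref{words} constructs the words. Theorems \ref{general}, \ref{main} and \ref{sharp} and Corollary \ref{instances} are proved in Section \ref{localcase}, and Theorem \ref{nunke} in Section \ref{residualcase}.

\section{Words in free groups}\label{words}

In this section $F$ is a free group acting on its Cayley tree, with metric $d$. Each $g\neq 1$ translates its axis $A_g$ by a distance $\ell(g)>0$. For any point $o$ the segment $[o,go]$ meets $A_g$ in a segment of length $\ell(g)$, and
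$$d(o,go)=\ell(g)+2d(o,A_g).$$
The centralizer of $g$ is infinite cyclic and is the stabilizer of $A_g$. Let $\rho(g)$ be the translation length of its generator, so that $\rho(g)\leq\ell(g)$, with equality exactly when $g$ is not a proper power. \emph{Projection} means nearest point projection. We use the following standard facts (see \cite{CM} for the geometry).

\begin{enumerate}
\item[(F1)] If $f\neq 1$ and $\ell(f)<\rho(g)$ then $f$ does not commute with $g$. If $f$ does not commute with $g$ then neither does $fgf^{-1}$.

\item[(F2)] If $u,v$ do not commute, the projection of $A_u$ to $A_v$ has diameter less than $\ell(u)+\ell(v)$. In particular distinct translates of $A_g$ project to one another with diameter less than $2\ell(g)$. If $A_u\cap A_v=\emptyset$ then $\ell(uv)=\ell(u)+\ell(v)+2d(A_u,A_v)$.

\item[(F3)] If $u,v$ do not commute and each of $o,o'$ is within $R$ of both $A_u$ and $A_v$, then $d(o,o')<2R+\ell(u)+\ell(v)$. Indeed both points are within $R$ of $A_u\cap A_v$ or, if this is empty, of the midpoint of the bridge between the axes.

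\item[(F4)] Let $(L_i)$ be a finite or bi-infinite sequence of oriented lines with nondegenerate segments $I_i\subseteq L_i$. Suppose that on each $L_i$ the projection of $L_{i-1}$ lies before $I_i$ and that of $L_{i+1}$ lies after $I_i$ (endpoints allowed). Then one geodesic traverses all the $I_i$ in order, since joining consecutive segments creates no backtracking. In a finite sequence the first and last terms may be points instead of lines, and these are then the ends of the geodesic.

\item[(F5)] If $u,v$ do not commute and $m,n\geq 2$ then $u^mv^n$ is not a proper power \cite{LS}.

\item[(F6)] Given $\zeta\neq 1$, there is a bi-invariant total order on $F$ with $\zeta>1$. Hence a nonempty product of conjugates of $\zeta$ is nontrivial, and two such products which commute are positive powers of one element.
\end{enumerate}

\begin{definition}
For nontrivial $x,\xi\in F$ we say $x$ is \emph{heavy for $\xi$} if every segment of $A_x$ of length $\ell(x)$ contains a segment of length $2000\,\ell(\xi)$ of a translate of $A_{\xi}$.
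\end{definition}

The element $\xi^{2000}$ is heavy for $\xi$. If $x$ is heavy for $\xi$ then $\ell(x)\geq 2000\,\ell(\xi)$, and the conjugates and nontrivial powers of $x$ are heavy for $\xi$. We write
$$u\star v=u^{12}v^{12}.$$

\begin{lemma}\label{merge}
Suppose $u,v\neq 1$ either do not commute or are positive powers of one element. Let $w\in\{u,v\}$ have maximal translation length. Then $u\star v\neq 1$ and
\begin{enumerate}
\item $\ell(u\star v)\geq 4\ell(w)$ and $\ell(u\star v)\geq 2d(A_u,A_v)$;
\item if $w$ is heavy for $\xi$ then so is $u\star v$;
\item $\rho(u\star v)\geq\max\{\rho(u),\rho(v)\}$, and $\rho(u\star v)=\ell(u\star v)$ if $u,v$ do not commute.
\end{enumerate}
\end{lemma}

\begin{proof}
The commuting case is clear, so assume $u,v$ do not commute. Since $u\star v$ is conjugate to $v\star u$, we may assume $w=v$ and work with $f=v^{12}g$, where $g=u^{12}$. Put $A=A_v$ and $\ell=\ell(v)$, and let $\pi$ be the projection to $A$.

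Fix $q\in\pi(A_u)$. Then $\pi(g^{\pm1}q)\in\pi(A_u)$. Indeed, if the axes meet then $g^{\pm1}q\in A_u$, and otherwise $[q,g^{\pm1}q]$ begins with the bridge from $A$ to $A_u$. By (F2) both $\pi(A_u)$ and $\pi(g^{\pm1}A)$ have diameter less than $2\ell$, so $\pi(g^{\pm1}A)$ is within $4\ell$ of $q$. Thus $f^{-1}A=g^{-1}A$ projects within $4\ell$ of $q$, and $fA$ projects within $4\ell$ of $v^{12}q$.

Let $I$ be the middle third of $[q,v^{12}q]$, which has length $4\ell$. By (F4) some line traverses the segments $f^iI$, $i\in\Z$, in order. This line is $A_f$, and $\ell(f)\geq 4\ell$. Each segment of $A_f$ of length $\ell(f)$ contains a subsegment of some $f^iI$ of length $2\ell$, which gives (2). The second inequality of (1) follows from (F2), and (3) follows from (F5) and (1).
\end{proof}

We write $\bar s$ for a finite tuple of elements, and call it \emph{nonabelian} if its entries generate a nonabelian group. The words in the next two lemmas depend only on the length of the tuple.

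\begin{lemma}\label{dominate}
For each $r\geq 2$ there is a word $D(t;t_1,\ldots,t_r)$, which is a product of conjugates of $t$, with the following property. If $\zeta\in F\setminus\{1\}$ and $\bar s=(s_1,\ldots,s_r)$ is nonabelian, then $z=D(\zeta;\bar s)$ is nontrivial and there is a point $o$ with
$$d(o,so)<\rho(z)\quad\text{for all }s\in\{\zeta,s_1,\ldots,s_r\}.$$
If $\zeta$ is heavy for $\xi$ then so is $z$.
\end{lemma}

\begin{proof}
Let $S$ be the list $1,\zeta,s_1,\ldots,s_r$, and let $f,f'$ range over the formal products of two terms of $S$. Put $\zeta_f=f\zeta f^{-1}$. List all the elements $\zeta_f\star\zeta_{f'}$ in a fixed order and combine them from left to right using $\star$. This defines the word $D$ and its value $z$. By (F6), Lemma \ref{merge} applies to every use of $\star$. So $z\neq 1$ and the claim about heaviness holds.

Some entry $e$ of $\bar s$ does not commute with $\zeta$, as $\bar s$ is nonabelian. We may therefore let $\mu$ be the largest value of $\ell(\zeta_f\star\zeta_{f'})$ over the noncommuting pairs $\zeta_f,\zeta_{f'}$. Writing $A=A_{\zeta}$, Lemma \ref{merge} gives
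$$\rho(z)\geq\mu\geq 4\ell(\zeta)\qquad\text{and}\qquad d(fA,f'A)\leq\mu/2\ \text{ for all }f,f'.$$
The closed $\mu/4$-neighborhoods of the lines $fA$ are finitely many pairwise intersecting subtrees, so they have a common point $o$. For $s\in S$ the point $o$ is within $\mu/4$ of $A$, $eA$, $sA$ and $seA$. Hence both $o$ and $s^{-1}o$ are within $\mu/4$ of $A$ and of $eA$. By (F3) we get $d(o,so)<\mu/2+2\ell(\zeta)\leq\mu$.
\end{proof}

\begin{lemma}\label{XY}
For each $r\geq 2$ there are words $X$ and $Y$ in $r$ variables such that, for each nonabelian $\bar s=(s_1,\ldots,s_r)$ in $F$, the elements $x=X(\bar s)$ and $y=Y(\bar s)$ satisfy:
\begin{enumerate}
\item $x$ and $y$ do not commute, and $x$ is not a proper power;
\item for some point $o$ we have $d(o,xo)\leq 13\ell(x)$, and $d(o,so)<\ell(x)$ for all $s\in\{y,s_1,\ldots,s_r\}$;
\item if $s_1\neq 1$ then $x$ is heavy for $s_1$.
\end{enumerate}
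\end{lemma}

\begin{proof}
Put $\eta_1=s_1^{2000}$ and $\eta_i=D(\eta_{i-1};\bar s)\star s_i$ for $2\leq i\leq r$, and let $y=\eta_r$. If $\eta_{i-1}=1$ then $\eta_i=s_i^{12}$. Suppose $\eta_{i-1}\neq 1$ and let $w=D(\eta_{i-1};\bar s)$. If $s_i=1$ then $\eta_i=w^{12}$. If $s_i\neq 1$ then $\ell(s_i)<\rho(w)$, so $s_i$ does not commute with $w$ and Lemma \ref{merge} applies, with $w$ the longer element. It follows that $y\neq 1$, and that $y$ is heavy for $s_1$ when $s_1\neq 1$.

Let $z=D(y;\bar s)$ and take $o$ from Lemma \ref{dominate}. By (F1), $y$ does not commute with $z$. If $\Lambda$ is the length of the word $D$ then $d(o,zo)\leq\Lambda\ell(z)$. So $z_1=z^{\Lambda}$ satisfies
$$d(o,z_1o)=\Lambda\ell(z)+2d(o,A_z)\leq 2\ell(z_1).$$
Define $x=z_1\star(yz_1y^{-1})$. By Lemma \ref{merge}, $x$ is not a proper power, $\ell(x)\geq 4\ell(z_1)$, and (3) holds. Also
$$d(o,xo)\leq 24\,d(o,z_1o)+2d(o,yo)\leq 50\,\ell(z_1)\leq 13\ell(x).$$
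The remaining inequalities in (2) hold as $\rho(z)\leq\ell(x)$. Finally $y$ does not commute with $x$, by (F1).
\end{proof}

\begin{definition}
Fix a point $o$ and an element $x\neq 1$. We say $g\in F$ is \emph{$c$-light for $x$} if $[o,go]$ meets every translate of $A_x$ in length at most $c\,\ell(x)$.
\end{definition}

\begin{lemma}\label{pingpong}
Let $x\neq 1$ and $d(o,xo)\leq c\,\ell(x)$. Let $k\geq 1$ and
$$g=g_0x^{n_1}g_1\cdots x^{n_k}g_k,$$
where every $g_i$ is $c$-light for $x$, none of $g_1,\ldots,g_{k-1}$ commutes with $x$, and $4c+6\leq|n_i|\leq N$ for all $i$. Then $g\neq 1$, and $g$ is $(3N+24c+16)$-light for $x$.
\end{lemma}

\begin{proof}
Write $A=A_x$ and $\ell=\ell(x)$. Let $q$ be the projection of $o$ to $A$, so $d(o,q)\leq c\ell/2$. For $1\leq i\leq k$ put
$$w_i=g_0x^{n_1}\cdots x^{n_{i-1}}g_{i-1},\qquad L_i=w_iA,\qquad q_i=w_iq,\qquad q_i'=w_ix^{n_i}q.$$
Let $J_0=[o,q_1]$, $J_k=[q_k',go]$, and $J_i=[q_i',q_{i+1}]$ for $0<i<k$. Each $J_i$ is covered by a translate of $[o,g_io]$ and two segments of length at most $c\ell/2$. So it meets each translate of $A$ in length at most $2c\ell$.

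For $0<i<k$ we have $L_i\neq L_{i+1}$, because $g_i$ does not commute with $x$. The point $q_{i+1}$ projects to $L_i$ within $2c\ell$ of $q_i'$. By (F2) the whole of $L_{i+1}$ then projects within $(2c+2)\ell$ of $q_i'$. Likewise $L_i$ projects to $L_{i+1}$ within $(2c+2)\ell$ of $q_{i+1}$. Also $o$ projects to $L_1$ within $2c\ell$ of $q_1$, and $go$ projects to $L_k$ within $2c\ell$ of $q_k'$.

Obtain $I_i$ from $[q_i,q_i']$ by removing a piece of length $(2c+2)\ell$ at each end. Its length is between $2\ell$ and $N\ell$. By (F4) the segment $[o,go]$ traverses $I_1,\ldots,I_k$ in order, so $g\neq 1$.

Let $B$ be a translate of $A$. If $B$ contains $I_i$ then $B=L_i$ by (F2), so $B$ cannot contain two consecutive $I_i$. Hence the segment $B\cap[o,go]$ meets at most three of the $I_i$ and at most four of the complementary pieces of $[o,go]$. Each complementary piece is covered by some $J_i$ and at most two removed ends, so it meets $B$ in length at most $(6c+4)\ell$. The bound follows.
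\end{proof}

The next lemma combines the previous two. Only the innermost tuple is assumed to be nonabelian.

\begin{lemma}\label{tower}
Let $\bar s_0,\ldots,\bar s_m$ be finite tuples in $F$, and put $x_j=X(\bar s_j)$ and $y_j=Y(\bar s_j)$. Suppose that $\bar s_m$ is nonabelian, and that for $j<m$ the tuple $\bar s_j$ begins with $x_{j+1},y_{j+1}$. Let
$$\theta:\langle a_0\rangle*\cdots*\langle a_m\rangle*F\rightarrow F,\qquad \theta(a_j)=x_j^{100}y_jx_j^{100},$$
be the identity on $F$, where each $\langle a_j\rangle$ is infinite cyclic. If $g\neq 1$ and every $F$-syllable in the normal form of $g$ is an entry of $\bar s_m$, then $\theta(g)\neq 1$.
\end{lemma}

\begin{proof}
By Lemma \ref{XY} and downward induction every $\bar s_j$ is nonabelian, and $x_j$ is heavy for $x_{j+1}$ when $j<m$. Let $\ell_j=\ell(x_j)$, and let $o_j$ be the point given by Lemma \ref{XY} for $\bar s_j$. We use $o=o_m$ as base point. We first claim that
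\begin{equation}\label{basepoint}
d(o,x_jo)\leq 20\ell_j\quad\text{and}\quad d(o,y_jo)\leq 20\ell_j\qquad(0\leq j\leq m).
\end{equation}
This holds for $j=m$. If it holds for $j+1$, then $x_{j+1}$ and $y_{j+1}$ move $o$ by at most $20\ell_{j+1}\leq\ell_j$. They also move $o_j$ by less than $\ell_j$, being entries of $\bar s_j$. So both points are within $\ell_j/2$ of the axes of these two noncommuting elements, and (F3) gives $d(o,o_j)\leq 3\ell_j$. Therefore $d(o,x_jo)\leq 19\ell_j$ and $d(o,y_jo)\leq 7\ell_j$, proving \eqref{basepoint}.

Call $h\in F$ \emph{$j$-small} if $[o,ho]$ meets every translate of $A_{x_j}$ in length less than $\ell_j$. A nontrivial $j$-small element is not a power of $x_j$, and so does not commute with $x_j$. For $j\geq 1$, an element which is $1096$-light for $x_j$ is $(j-1)$-small, because $x_{j-1}$ is heavy for $x_j$.

For $0\leq j\leq m+1$ let $P_j$ be the set of those $g$ as in the statement whose normal form involves no $a_i$ with $i<j$. We show by downward induction that for $g\in P_j$ the element $\theta(g)$ is nontrivial and, if $j\geq 1$, is $(j-1)$-small. The elements of $P_{m+1}$ are nontrivial entries of $\bar s_m$, and these move $o$ by less than $\ell_m$, so the induction starts.

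Let $j\leq m$ and $g\in P_j$. It suffices to show that $\theta(g)$ is nontrivial and $1096$-light for $x_j$. This is clear if $g\in P_{j+1}$. Otherwise
$$g=h_0a_j^{e_1}h_1\cdots a_j^{e_k}h_k$$
with $k\geq 1$, all $e_i\neq 0$, $h_1,\ldots,h_{k-1}\in P_{j+1}$, and $h_0,h_k\in P_{j+1}\cup\{1\}$. Substituting for $a_j$ writes $\theta(g)$ in the form of Lemma \ref{pingpong}, with $x=x_j$ and exponents $\pm100$ or $\pm200$. The elements between the powers of $x_j$ are $y_j^{\pm1}$ and $\theta(h_1),\ldots,\theta(h_{k-1})$, and none of them commutes with $x_j$. These, together with $\theta(h_0)$ and $\theta(h_k)$, are $20$-light for $x_j$, by \eqref{basepoint} and the induction hypothesis. Lemma \ref{pingpong} with $c=20$ and $N=200$ completes the induction.
\end{proof}

\section{Automatic continuity in the locally residually free case}\label{localcase}

We first recall the group $\HEG$ (see \cite{Ed}, \cite{CaC}). A \emph{word} is a function from a totally ordered set to $\{a_n^{\pm1}\}_{n\in\omega}$ which takes each value finitely often. Let $\HEG_m$ be the free group on $a_0,\ldots,a_m$. Deleting all other letters from a word $W$ gives $p_m(W)\in\HEG_m$. Two words are identified if they have the same image under every $p_m$, and $\HEG$ is the resulting group under concatenation. It is locally free, and each $p_m$ is a retraction. The words avoiding $a_0,\ldots,a_m$ form a subgroup $\HEG^m\cong\HEG$, and $\HEG=\HEG_m*\HEG^m$. A group $H$ is n-slender precisely when each homomorphism $\HEG\rightarrow H$ is trivial on some $\HEG^m$.

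We need two further standard facts. First, suppose $U_0,U_1,\ldots\in\HEG$ and each $\HEG^m$ contains all but finitely many $U_i$. Then replacing each $a_i$ by $U_i$ defines an endomorphism of $\HEG$, which we call a \emph{substitution}. It maps $\HEG^n$ into $\HEG^m$ if $U_i\in\HEG^m$ for all $i>n$.

Second, let $|g|_i$ be the number of occurrences of $a_i^{\pm1}$ in the reduced form of a finite word $g$. The maps $p_m$ identify $\HEG$ with the group of those $(g_m)\in\varprojlim\HEG_m$ for which $\sup_m|g_m|_i<\infty$ for every $i$ (see \cite{MM}, \cite{dS}).

\begin{lemma}\label{fixedpoint}
For each $j\in\omega$ let $Z_j$ be a finite, possibly empty, tuple in $\HEG^j$. There are an endomorphism $\psi$ of $\HEG$ and elements $\mathbf{x}_j,\mathbf{y}_j\in\HEG$ such that, writing
$$\bar{\mathbf{s}}_j=(\mathbf{x}_{j+1},\mathbf{y}_{j+1},a_{2j},a_{2j+1},\psi(Z_j)),$$
we have $\mathbf{x}_j=X(\bar{\mathbf{s}}_j)$, $\mathbf{y}_j=Y(\bar{\mathbf{s}}_j)$ and $\psi(a_j)=\mathbf{x}_j^{100}\mathbf{y}_j\mathbf{x}_j^{100}$ for all $j$.
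\end{lemma}

\begin{proof}
Fix $n$. We define $x_{j,n},y_{j,n},b_{j,n}\in\HEG_{2n+1}$, and let $\psi_n:\HEG\rightarrow\HEG_{2n+1}$ be $p_n$ followed by $a_j\mapsto b_{j,n}$. For $j>n$ all three elements are trivial. For $j\leq n$ we proceed downward: $x_{j,n}$ and $y_{j,n}$ are the values of $X$ and $Y$ at
$$(x_{j+1,n},y_{j+1,n},a_{2j},a_{2j+1},\psi_n(Z_j)),$$
and $b_{j,n}=x_{j,n}^{100}y_{j,n}x_{j,n}^{100}$. This is not circular, since $\psi_n(Z_j)$ depends only on the $b_{l,n}$ with $l>j$. By induction $x_{j,n}$, $y_{j,n}$ and $b_{j,n}$ involve only letters of index at least $2j$.

In particular $p_{2n+1}$ kills $x_{n+1,n+1}$, $y_{n+1,n+1}$ and $b_{n+1,n+1}$. Downward induction on $j$ then shows that it takes $x_{j,n+1},y_{j,n+1},b_{j,n+1}$ to $x_{j,n},y_{j,n},b_{j,n}$, and so $p_{2n+1}\circ\psi_{n+1}=\psi_n$. Letting $n$ vary gives elements $\mathbf{x}_j,\mathbf{y}_j$ of $\varprojlim\HEG_m$, and a homomorphism $\psi$ from $\HEG$ to this group, which satisfy the required equations.

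It remains to bound the occurrences of each letter $a_i$. It does not occur in $x_{j,n},y_{j,n},b_{j,n}$ when $2j>i$. So for $W\in\HEG$ we have
$$|\psi_n(W)|_i\leq\sum_{2l\leq i}|p_n(W)|_l\,|b_{l,n}|_i,$$
and if $W\in\HEG^j$ only the terms with $l>j$ contribute. Downward induction on $j\leq i/2$ shows that $|x_{j,n}|_i$, $|y_{j,n}|_i$ and $|b_{j,n}|_i$ are bounded independently of $n$. The inequality then bounds $|\psi_n(W)|_i$ for each $W$. Thus $\mathbf{x}_j$, $\mathbf{y}_j$ and $\psi(W)$ lie in $\HEG$.
\end{proof}

The following purely algebraic statement is the main step.

\begin{proposition}\label{embed}
Let $K\leq\HEG$ be countable. There are a countable subgroup $\Delta\leq\HEG$ containing every $a_i$ and a homomorphism $\psi:K\rightarrow\Delta$ with the following property. If $H$ is locally residually free and $f:\Delta\rightarrow H$ is a homomorphism with $f([a_{2j},a_{2j+1}])\neq 1$ for all $j$, then $f\circ\psi$ is injective.
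\end{proposition}

\begin{proof}
For each nontrivial $k\in K$ we have $p_m(k)\neq 1$ for all large $m$. So we can assign to these elements pairwise distinct numbers $m(k)$ with $p_{m(k)}(k)\neq 1$. For $m=m(k)$ write
$$k=V_0u_1V_1\cdots u_rV_r,\qquad u_i\in\HEG_m,\quad V_i\in\HEG^m,$$
and let $Z_m$ list all products $V_iV_{i+1}\cdots V_l$ with $i\leq l$. If $m$ is assigned to no element let $Z_m$ be empty. Apply Lemma \ref{fixedpoint}. Let $\Delta_m$ be generated by the entries of $\bar{\mathbf{s}}_0,\ldots,\bar{\mathbf{s}}_m$, and let $\Delta=\bigcup_m\Delta_m$. Note that $\Delta_m$ contains $\mathbf{x}_j$, $\mathbf{y}_j$ and $\psi(a_j)$ for $j\leq m$. Hence $\psi(k)\in\Delta_{m(k)}$, and $\psi$ restricts to a homomorphism $K\rightarrow\Delta$.

Let $f$ be as in the statement, let $1\neq k\in K$, and put $m=m(k)$. The group $f(\Delta_m)$ is finitely generated, hence residually free. So there is a homomorphism $\pi$ from $\Delta_m$ to a free group $F$ which factors through $f$ and has $\pi([a_{2m},a_{2m+1}])\neq 1$. The tuples $\bar s_j=\pi(\bar{\mathbf{s}}_j)$, $j\leq m$, satisfy the hypotheses of Lemma \ref{tower}, and the map $\theta$ of that lemma has $\theta(a_j)=\pi\psi(a_j)$.

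Put $v_i=\pi\psi(V_i)$ and consider
$$g=v_0u_1v_1\cdots u_rv_r\in\HEG_m*F.$$
The retraction to $\HEG_m$ takes $g$ to $p_m(k)$, so $g\neq 1$. Each $F$-syllable of the normal form of $g$ is the product of a consecutive block of the displayed expression, once the $u_i$ are written out as letters. Applying the retraction to $F$ shows that this product equals some $v_iv_{i+1}\cdots v_l$, which is an entry of $\bar s_m$. By Lemma \ref{tower} we have $\pi\psi(k)=\theta(g)\neq 1$, and so $f\psi(k)\neq 1$.
\end{proof}

To pass to topological groups we use the usual convergence argument, in the following form.

\begin{lemma}\label{converge}
Let $G$ be a \v{C}ech-complete group and let $E\subseteq G\times G$ have $(1,1)$ in its closure. If $\Delta\leq\HEG$ is countable and contains every $a_i$, there is a homomorphism $\sigma:\Delta\rightarrow G$ with $(\sigma(a_{2j}),\sigma(a_{2j+1}))\in E$ for all $j$.
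\end{lemma}

\begin{proof}
Write $G=\bigcap_nO_n$, where $O_0\supseteq O_1\supseteq\cdots$ are open in a compact Hausdorff space $Q$. Enumerate $\Delta=\{W_0,W_1,\ldots\}$. We choose pairs $(g_{2n},g_{2n+1})\in E$ recursively, and let $\sigma_n:\Delta\rightarrow G$ be $p_{2n+1}$ followed by $a_i\mapsto g_i$. After choosing the $n$th pair we fix, for each $i\leq n$, a closed neighborhood $B_{i,n}\subseteq O_n$ of $\sigma_n(W_i)$ in $Q$.

We choose the $n$th pair so that $\sigma_n(W_i)$ lies in the interior of $B_{i,l}$ whenever $i\leq l<n$. This is possible because $\sigma_n(W_i)$ depends continuously on that pair, and at $(1,1)$ it equals $\sigma_{n-1}(W_i)$, which lies in these interiors.

Let $\sigma(W_i)$ be the limit in $Q$ of $\sigma_n(W_i)$ along a fixed nonprincipal ultrafilter. It lies in $\bigcap_{l\geq i}B_{i,l}\subseteq G$. Multiplication in $G$ is continuous, so $\sigma$ is a homomorphism, and $\sigma(a_i)=g_i$.
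\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $K$ be a countable subgroup of $\HEG$ which does not embed in $H$, and take $\Delta$ from Proposition \ref{embed}. Then no homomorphism $f:\Delta\rightarrow H$ has $f([a_{2j},a_{2j+1}])\neq 1$ for all $j$.

Suppose (1) fails for $\phi$. Choose $U_{2j},U_{2j+1}\in\HEG^j$ with noncommuting images, and let $\sigma$ be the substitution $a_i\mapsto U_i$. The restriction of $\phi\circ\sigma$ to $\Delta$ gives a contradiction.

Suppose (2) fails for $\phi$. A neighborhood of $1$ whose elements had pairwise commuting images would generate an open subgroup with abelian image. So the set $E$ of pairs with noncommuting images has $(1,1)$ in its closure. Taking $\sigma$ from Lemma \ref{converge}, the map $\phi\circ\sigma$ gives a contradiction.

For the last sentence, each kind of slenderness passes to subgroups. The converse follows from (1) and (2), since $\HEG^m\cong\HEG$ and since open subgroups inherit complete metrizability and local compactness.
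\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An abelian subgroup of $H$ is torsion-free and locally cyclic, so it is isomorphic to a proper subgroup of $\Q$. A countable torsion-free abelian group containing no copy of $\Q$ is n-, cm- and lcH-slender (see \cite{N}, \cite[Theorem 3.3]{Ed} and \cite[Theorem C]{CC}). Now apply Theorem \ref{general}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
If (2) holds, a group as in (1) satisfies the hypotheses of Theorem \ref{main}. If (2) fails then one of $\Q$ and $\HEG$ has all its countable subgroups in $\mathcal{K}$, and neither group is n-slender \cite{Ed}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{instances}]
Given positive integers $q_0,q_1,\ldots$, let $W_n\in\HEG$ be the nested words satisfying
$$W_n=[a_{2n},a_{2n+1}]W_{n+1}^{q_n},$$
with $W_n$ using only letters of index at least $2n$. Each $W_n$ is nontrivial, so $a_0,\ldots,a_{2n-1},W_n$ freely generate a subgroup. These subgroups increase with $n$, and their union has abelianization
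$$\Big(\bigoplus_{\omega}\Z\Big)\oplus R,\qquad R=\bigcup_n\tfrac{1}{q_0\cdots q_n}\Z.$$
Up to isomorphism every noncyclic subgroup $R$ of $\Q$ arises in this way. Such an $R$ is recovered from the abelianization as the intersection of the kernels of all homomorphisms to $\Z$. So $\HEG$ has a countable subgroup with $\Q$ in its abelianization, and it has $2^{\aleph_0}$ pairwise nonisomorphic countable subgroups. Theorem \ref{main} therefore applies in both cases.
\end{proof}

\section{Automatic continuity in the residually free case}\label{residualcase}

When the codomain is residually free we can embed the whole of $\HEG$. We need one more lemma about free groups.

\begin{lemma}\label{perturb}
Let $E$ be a nonabelian subgroup of a free group $F$ and let $e_0,\ldots,e_n\in F$. There are $c_0,\ldots,c_n\in E$ such that $e_0c_0,\ldots,e_nc_n$ freely generate a subgroup of rank $n+1$.
\end{lemma}

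\begin{proof}
The group $E$ has infinitely many pairwise noncommuting elements. So some $x\in E\setminus\{1\}$ commutes with no nontrivial element of the form $e_i$ or $e_i^{-1}e_l$. Take $y\in E$ not commuting with $x$. Fix a point $o$ and a number $c$ such that $x$, $y$ and all $e_i$ and $e_i^{-1}e_l$ move $o$ by at most $c\,\ell(x)$. Take an integer $M\geq 4c+6$, and put $M_i=(i+1)M$ and $c_i=x^{M_i}yx^{M_i}$.

Expand a nonempty reduced word in the $e_ic_i$. Between consecutive occurrences of $y^{\pm1}$ stands one of
$$(x^{M_i}e_lx^{M_l})^{\pm1},\qquad x^{M_i-M_l}\ \ (i\neq l),\qquad x^{-M_i}e_i^{-1}e_lx^{M_l}\ \ (i\neq l).$$
In each case either there is a middle term which does not commute with $x$, or the expression is a nontrivial power of $x^M$. So the word is nontrivial by Lemma \ref{pingpong}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nunke}]
Neither $\prod_{\omega}\Z$ nor $\HEG$ is n-slender, which gives one direction. For the other, let $H$ be residually free and let $\phi:\HEG\rightarrow H$ be nontrivial on every $\HEG^m$.

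Suppose first that some $\phi(\HEG^m)$ is abelian. This group is not n-slender. By the theorems of Eda \cite[Theorem 3.3]{Ed} and Nunke \cite{N}, an abelian group which is not n-slender contains a nontrivial finite group, $\Q$, some $J_p$, or $\prod_{\omega}\Z$. The first three have no nontrivial homomorphism to a free group, so $H$ contains $\prod_{\omega}\Z$.

Now suppose that every $\phi(\HEG^m)$ is nonabelian. Put $n_0=0$. Given $n_j$, choose $U_j,U_j'\in\HEG^{n_j}$ with noncommuting images. Choose a homomorphism $\pi_j$ from $H$ to a free group under which these images still do not commute. Free groups are n-slender, so there is an $n_{j+1}>n_j$ such that $\pi_j\phi$ is trivial on $\HEG^{n_{j+1}}$.

By recursion on $j$, Lemma \ref{perturb} provides $c_{0,j},\ldots,c_{j,j}\in\langle U_j,U_j'\rangle$ such that the elements
\begin{equation}\label{basis}
\pi_j\phi(c_{i,i}c_{i,i+1}\cdots c_{i,j}),\qquad 0\leq i\leq j,
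\end{equation}
freely generate a subgroup of rank $j+1$. As $c_{i,j}\in\HEG^{n_j}$, the infinite concatenation $B_i=c_{i,i}c_{i,i+1}c_{i,i+2}\cdots$ is an element of $\HEG^{n_i}$. Let $\psi$ be the substitution $a_i\mapsto B_i$.

We have $\psi(\HEG^j)\leq\HEG^{n_{j+1}}$, so $\pi_j\phi\psi$ is trivial on $\HEG^j$. It takes $a_0,\ldots,a_j$ to the elements \eqref{basis}, since the remaining part of each $B_i$ lies in $\HEG^{n_{j+1}}$. Hence $\ker(\pi_j\phi\psi)=\ker(p_j)$. These kernels have trivial intersection, so $\phi\circ\psi$ embeds $\HEG$ in $H$.
\end{proof}

\end{document}
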